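\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{times}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\title[Polynomials with a single bifurcation value]{Polynomials in three variables with a single bifurcation value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial in three complex variables with an isolated critical point which is not log canonical. We prove that $f$ is weighted homogeneous in suitable polynomial coordinates if and only if it has a single bifurcation value, and if and only if it has finitely many critical points and its singular level is rationally acyclic. This extends the Lin--Zaidenberg theorem from curves to surfaces and establishes the quasihomogeneity conjecture for these polynomials. In any number of variables the same normal form holds when the other levels have a simultaneous normal crossing compactification. Finally, we show that the conjecture fails for Du Val singularities.
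\end{abstract}

\maketitle

\section*{Introduction}

A polynomial $f:\C^n\to\C$ is a topological fibre bundle away from finitely many values, its \emph{bifurcation values} \cite{Tho}. One would like to know when the triviality of $f$ forces an algebraic normal form. For bi-Lipschitz triviality the answer is complete: by \cite{FGS}, and by \cite{CGM} for real and complex mappings, one Lipschitz trivial value is enough to make $f$ a polynomial in a linear form.

For topological triviality the classical answers concern two variables. A line in $\C^2$ is a coordinate line \cite{AM,Suz}. By the theorem of Lin and Zaidenberg \cite{LZ}, a singular irreducible contractible curve is given by $x^a=y^b$ in suitable coordinates. Reduced plane polynomials with one bifurcation value are classified in \cite{Bod}. The \emph{quasihomogeneity conjecture}, recorded in Zaidenberg's problem list \cite{Open}, predicts the analogue in $\C^3$: if the surface $f=0$ is contractible and has an isolated singular point, then $f$ is weighted homogeneous up to an automorphism of $\C^3$. Our main result is the following.

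\begin{mainthm}
Let $f:\C^3\to\C$ be a polynomial and let $p\in f^{-1}(0)$ be an isolated critical point at which $f^{-1}(0)$ is not log canonical. The following are equivalent:
\begin{enumerate}[(i)]
\item there is a polynomial automorphism $\sigma$ of $\C^3$ with $\sigma(0)=p$ such that $f\circ\sigma$ is weighted homogeneous with positive weights;
\item $0$ is the only bifurcation value of $f$;
\item $f$ has finitely many critical points and $f^{-1}(0)$ is rationally acyclic.
\end{enumerate}
\end{mainthm}

The hypothesis on $p$ excludes only the Du Val, simple elliptic and cusp singularities. It holds, for instance, whenever the multiplicity is at least four. Nothing is assumed about the singularities of $f$ at infinity, and the germ at $p$ is not assumed to be quasihomogeneous. In particular, a polynomial which is topologically equivalent to $x^a+y^b+z^c$, where $1/a+1/b+1/c<1$, is weighted homogeneous up to an automorphism and an additive constant (Corollary~\ref{cor:top}).

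Some hypothesis on $p$ is necessary, since the conjecture is false for Du Val points (Proposition~\ref{prop:example}). The finiteness assumption in (iii) is not part of the conjecture, and we do not know whether it can be removed.

Palka \cite{Pal} proved that a normal rationally acyclic surface with a non-quotient singularity is, as an abstract variety, a quotient of a cone. We do not use this result; our concern is the embedding. Our plan is that of \cite{LZ}: show that the family of levels is equisingular, deduce from hyperbolicity that it is isotrivial, and construct a $\C^*$-action. The theorem of Wei and Wu \cite{WW} takes the place of Teichm\"uller theory. The logarithmic Bogomolov--Miyaoka--Yau inequality was applied to contractible plane curves in \cite{GM}; we apply it to the components at infinity of a degeneration. The local counterpart of that step is the equisingularity problem for surface singularities, for which see \cite{Lau,OAI}.

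After the preliminaries, Section~\ref{secTop} draws the topological consequences of (ii) and (iii). Section~\ref{secComp} turns them into a simultaneous compactification of the non-zero levels. Section~\ref{secHom} constructs the weighted homogeneous coordinates, in any number of variables. Section~\ref{secMain} completes the proof and gives applications, and Section~\ref{secDuVal} contains the counterexample.

\section{Preliminaries}

Let $f:\C^n\to\C$ be a non-constant polynomial, $n\ge2$. We write $F_c=f^{-1}(c)$ and reserve $F_t$ for a general level. Put $\vol=dx_1\wedge\dots\wedge dx_n$ and $\omega=\vol/df$. The letter $\DD$ denotes a disc centred at $0$, which is shrunk whenever necessary.

For a smooth irreducible variety $F$, let $p_g(F)$ be the dimension of the space of holomorphic forms of top degree on a smooth compactification. If $F$ is affine and $p_g(F)>0$, then $F$ is of log general type, because the boundary supports a big divisor.

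For lc, klt, dlt and slc pairs we follow \cite{KM98,Kol13}. Adjunction, relative vanishing and the basic properties of lc centres are also used for analytic spaces, see \cite{Fuj22}.

\begin{defi}
Let $T_c$ be the preimage of a small disc centred at $c$, and let $F_t\subset T_c$. The polynomial $f$ is \emph{topologically trivial at $c$} if $T_c$ is homeomorphic, over the disc, to the product of $F_c$ and the disc. Otherwise $c$ is a \emph{bifurcation value}. We say that $f$ has \emph{no vanishing cycles at $c$} if $H_*(T_c,F_t;\Q)=0$.
\end{defi}

\begin{defi}
The polynomial $f$ is \emph{log smooth} over a Zariski open set $U\subset\C$ if $f^{-1}(U)=\overline X\setminus D$, where $\overline X$ is smooth and projective over $U$, and $D$ is a simple normal crossing divisor all of whose strata are smooth over $U$.
\end{defi}

\begin{defi}
An isolated critical point $p\in F_0$ is \emph{not log canonical} if the log canonical threshold $\alpha$ of $f$ at $p$ is smaller than $1$.
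\end{defi}

For $n=3$, by inversion of adjunction, this means that the surface $F_0$ is not lc at $p$.

\begin{rk}\label{rk:conn}
Write $f=h\circ g$, where $h$ is a polynomial in one variable and the general level of $g$ is connected. If $p\in F_0$ is an isolated critical point, then $g(p)$ is a simple root of $h$. Hence $h$ is linear, and $F_t$ is connected, as soon as $F_0$ is connected or $0$ is the only critical value of $f$.
\end{rk}

The two principal results that we quote are the following.

\begin{thm}[{\cite[Chapter 10]{Kol92}}]\label{thm:BMY}
Let $(S,B)$ be a projective dlt surface with $B$ reduced and $K_S+B$ nef. Then $(K_S+B)^2\le 3\chi(S\setminus B)$.
\end{thm}

The inequality holds for the orbifold Euler number, which is at most the topological one.

\begin{thm}[{\cite[Theorem A]{WW}}]\label{thm:WW}
Let $(\overline X,D)\to U$ be a log smooth family of lc pairs of log general type over a smooth quasi-projective variety, admitting a relative good minimal model. If the log canonical models of the fibres have maximal variation, then $U$ is of log general type.
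\end{thm}

\section{Levels without vanishing cycles}\label{secTop}

In this section $p\in F_0$ is an isolated critical point with threshold $\alpha<1$, and $F_t$ is connected. We first show that the singularity produces a holomorphic form on the compactified levels.

Take a log resolution of $(\C^n,F_0)$ which near $p$ is an isomorphism away from $p$, and compactify it. For a sufficiently divisible $d$, semistable reduction \cite{KKMS} then gives a projective semistable model $\cX\to\DD$ of the family
$$X'=\{(x,s): f(x)=s^d\}.$$
Put $k=d(1-\alpha)$, an integer with $0<k<d$. Let $\cX_p\subset\cX_0$ be the preimage of $p$.

\begin{lem}\label{lem:form}
The form $s^k\omega$ is a holomorphic section of $\omega_{\cX/\DD}$ near $\cX_p$. It does not vanish identically on the components $S\subset\cX_p$ that dominate a divisor computing $\alpha$. There is a global section $\theta$ of $\omega_{\cX/\DD}$ such that $\theta-s^k\omega$ is divisible by $s$ near $\cX_p$. In particular $p_g(F_t)>0$.
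\end{lem}

\begin{proof}
Let $E$ be a divisor of the log resolution meeting the preimage of $p$, with multiplicity $N$ in $f$ and log discrepancy $A$. As a section of the relative log canonical bundle, $\omega$ has order $A-N\ge(\alpha-1)N$ along $E$. Equality holds for the divisors computing $\alpha$, and the inequality is strict for the strict transform of $F_0$. Semistable reduction is toroidal, so this bundle pulls back to $\omega_{\cX/\DD}$. This proves the first two assertions, and shows that $s^k\omega$ vanishes on the strict transform of $F_0$.

The restriction of $s^k\omega$ to $\cX_0$ therefore extends by zero to a global section of $\omega_{\cX_0}$. In a semistable family $h^0(\omega_{\cX_s})$ is constant \cite{Ste}, so this section lifts to $\cX$.
\end{proof}

\begin{prop}\label{prop:top}
Let $n=3$ and assume (ii) or (iii) of the main theorem. Then every $c\ne0$ is a regular value, and $F_c$ is connected, with $\chi(F_c)=\chi(F_t)$ and $p_g(F_c)>0$.
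\end{prop}

\begin{proof}
We first show that every $c\neq 0$ is a regular value without vanishing cycles. Under (ii) there are no vanishing cycles, and the Milnor fibres at the points of $F_c$ are acyclic. By A'Campo's theorem \cite{AC} the monodromy at a critical point has Lefschetz number zero, so $c$ is regular. Note that Remark~\ref{rk:conn} now applies under either hypothesis.

Assume (iii), and use rational coefficients. The stalk of $\mathcal R^q=R^qf_*\Q$ at $c$ is $H^q(T_c)$, and $\mathcal R^0$ is constant. A constructible sheaf on an affine curve has no $H^2$, so the Leray spectral sequences over $\C$ and $\C^*$ degenerate. Since $\C^3$ is acyclic, $\mathcal R^q$ has no sections for $q\ge1$. Hence $H^q(T_c)\to H^q(F_t)$ is injective, and
\begin{equation}\label{eq:euler}
\chi(\C^*,\mathcal R^q)=-\sum_{c\ne0}\big(b_q(F_t)-b_q(T_c)\big)
\end{equation}
is a sum of non-positive terms.

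The surface $F_0$ is normal and connected. Let $F_0^\circ$ be its smooth part. The Gysin sequence gives
$$H^1(\C^3\setminus F_0)=\Q,\qquad H^2(\C^3\setminus F_0)=H^1(F_0^\circ).$$
The first equality shows that $H^0(\C^*,\mathcal R^1)=0$. Since $H^1(F_0)=0$, the space $H^1(F_0^\circ)$ injects into the sum of the first cohomology groups of the links of the singular points. Thus $H^2(\C^3\setminus F_0)$ injects into $\bigoplus H^2(B\setminus F_0)$, the sum being over Milnor balls $B$ at these points. The Milnor fibres are simply connected, so the subspace $H^1(\C^*,\mathcal R^1)$ restricts to zero in each $H^2(B\setminus F_0)$. Hence it is zero, and \eqref{eq:euler} vanishes for $q=1$. As $\chi(\C^3\setminus F_0)=0$, it vanishes for $q=2$ as well. So there are no vanishing cycles at any $c\ne0$.

Suppose $F_c$ contained a critical point, necessarily isolated. The affine surface $F_t$ is obtained from the Milnor fibre at that point by attaching cells of dimension at most two. The non-zero group $H_2$ of the Milnor fibre would then inject into $H_2(F_t)$ and die in $T_c$, a contradiction.

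In both cases, a large compact deformation retract of $F_c$ embeds in $F_t$ for $t$ close to $c$, preserving orientations. The induced map $H_j(F_c)\to H_j(F_t)$ is the connecting homomorphism of the triple $(T_c,T_c\setminus F_c,F_t)$, under the Thom and Wang isomorphisms. It is bijective because $H_*(T_c,F_t)=0$. Hence $F_c$ and $F_t$ have the same Betti numbers and the same real intersection form.

By Lemma~\ref{lem:form} a compactification of $F_t$ carries a non-zero holomorphic $2$-form. Its real and imaginary parts vanish on the boundary, so they give a positive definite plane in $H^2_c(F_t;\mathbb R)$. Therefore a smooth compactification of $F_c$ has $2p_g+1=b_+\ge2$.
\end{proof}

\section{Levels of constant Euler characteristic compactify simultaneously}\label{secComp}

\begin{thm}\label{thm:comp}
Let $f:\C^3\to\C$ be a polynomial and $U\subset\C$ a non-empty Zariski open set of regular values. Assume that, for all $c\in U$, the level $F_c$ is connected, $p_g(F_c)>0$ and $\chi(F_c)=\chi(F_t)$. Then $f$ is log smooth over $U$.
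\end{thm}

Fix a simple normal crossing compactification of the generic fibre of $f$, and fix $c\in U$. After a base change $t-c=s^e$, semistable reduction compactifies
$$X=\{(x,s): f(x)=c+s^e,\ s\in\DD\}$$
to a smooth projective family $\cX\to\DD$. It changes neither $X$ nor the chosen compactification of the generic fibre. The central fibre is reduced; write it $\cX_0=V+Z$, where $V$ is the closure of $F_c$. If $D$ is the horizontal boundary, then $\cX\setminus X=D\cup Z$, and $D+V+Z$ has simple normal crossings. After blowing up the curves of $D\cap V$, we have $D\cap V=\emptyset$.

We will remove $Z$ by a minimal model program which never touches $F_c$. Such a program need not preserve projectivity, so we work in the following class.

\begin{defi}
A \emph{model} is a normal analytic threefold $\cX$, proper over $\DD$ with connected fibres and reduced central fibre $V+Z$, together with a reduced horizontal divisor $D$. With $\Delta=D+V+Z$, we require that:
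\begin{enumerate}[(a)]
\item $\cX\setminus(D\cup Z)$ is a Stein manifold, submersive over $\DD$, with central fibre $F_c$, and $V$ is the closure of $F_c$;
\item $K_\cX$ and the components of $\Delta$ are $\Q$-Cartier, $(\cX,\Delta)$ is lc, and $(\cX,\Delta-\frac12V)$ is dlt;
\item some line bundle $A$ on $\cX$ is ample on $Z$.
\end{enumerate}
\end{defi}

A model is klt, so $V$ and $Z$ are Cohen--Macaulay. The components of $D$ and $Z$ are normal. A curve lies in at most two components of $\Delta$, and if it lies in two, both are generically smooth along it. By (a), $V$ is therefore normal too. Put $P=K_\cX+\Delta$. For a component $S$ of $\cX_0$, adjunction gives
$$P_S:=P|_S=K_S+\Delta_S,$$
where $\Delta_S$ is the reduced curve $S\cap(\Delta-S)$.

Let $N$ be the $\Q$-vector space spanned by $K_\cX$, $A$ and the components of $\Delta$. Let $\cC\subset N_{\mathbb R}^*$ be the closed cone generated by the curves in $Z$. It is strictly convex by (c). We use two types of extremal rays $R$ of $\cC$:
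\begin{enumerate}[(I)]
\item $(\cX,\Delta)$ is dlt and $P\cdot R<0$; then we put $\Theta=\Delta$;
\item $P\cdot R=0$ and $V\cdot R>0$; then we put $\Theta=\Delta-\frac12V$.
\end{enumerate}
In both cases $(\cX,\Theta)$ is dlt and $(K_\cX+\Theta)\cdot R<0$.

\begin{lem}\label{lem:step}
For such a ray there are projective bimeromorphic morphisms
$$\cX\xrightarrow{\ \vp\ }\cY\xleftarrow{\ \vp^+}\cX^+$$
over $\DD$ with the following properties. In the central fibre, $\vp$ contracts exactly the curves of $Z$ with class in $R$. The morphism $\vp^+$ is small, $-(K_\cX+\Theta)$ is $\vp$-ample and $K_{\cX^+}+\Theta^+$ is $\vp^+$-ample. The space $\cX^+$ is a model and $(\cX^+,\Theta^+)$ is dlt. Every sequence of such steps of a fixed type terminates.
\end{lem}

\begin{proof}
\emph{The contraction.} By adjunction, $Z$ with the different of $\Theta$ is a projective slc pair. The cone theorem on its components gives $L\in N$ which is non-negative on $\cC$, vanishes exactly on $R$, and is such that $L-(K_\cX+\Theta)$ is ample on $Z$. By the base point free and vanishing theorems for slc pairs \cite[Theorems 1.15 and 1.7]{Fuj14}, $L$ defines a contraction $\vp_Z:Z\to Z'$ with $R^1\vp_{Z*}\cO_Z=0$.

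Let $T=V\cap Z$. The curves of $T$ contracted by $\vp_Z$ all have negative intersection with one effective divisor on $V$. In case (I) take a member of $|P_V|$, which exists as $p_g(F_c)>0$; in case (II) take $Z|_V$. So their intersection matrix on $V$ is negative definite, and they can be contracted by a morphism $\psi:V\to V'$. For $0<\delta\ll\eta\ll1$, the boundary $B=(1-\delta)D|_V+\eta Z|_V$ is klt, and
$$-T-K_V-B=-P_V+\delta D|_V-\eta Z|_V$$
is $\psi$-ample. Hence $R^1\psi_*\cO_V(-T)=0$.

It follows that $\psi_*\cO_T$ is the structure sheaf of a closed subspace $T'\subset V'$, and $T'$ is finite over $Z'$. Glue the Moishezon surface $V'$ to $Z'$ along $T'$, see \cite[Theorem 9.30]{Kol13}. We get a compact space $\cY_0$ and a morphism $\vp_0:\cX_0\to\cY_0$. The exact sequence
$$0\to\cO_V(-T)\to\cO_{\cX_0}\to\cO_Z\to0$$
shows that $\vp_{0*}\cO=\cO$ and $R^1\vp_{0*}\cO=0$. A morphism with these two properties extends to every deformation of its source \cite[Proposition 11.4]{KM92}. After Stein factorization we obtain $\vp:\cX\to\cY$ with $\cY$ normal. It is an isomorphism near $F_c$, hence bimeromorphic, and $-(K_\cX+\Theta)$ is $\vp$-ample.

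\smallskip
\emph{The new model.} For small $\ve>0$, the pair $(\cX,(1-\ve)\Theta)$ is klt and its log canonical divisor is $\vp$-antiample. So $R^1\vp_*\cO_\cX=0$. By the exponential sequence, every element of $N$ that vanishes on $R$ is the pull-back of a $\Q$-line bundle on $\cY$. In particular, $K_\cX+\Theta$ is, locally over $\cY$, $\Q$-linearly equivalent to a positive multiple of the klt divisor $K_\cX+(1-\ve)\Theta$. Its relative section ring is thus locally finitely generated \cite[Theorem 1.18]{Fuj22}. Let $\cX^+$ be its Proj. By the negativity lemma $\vp^+$ is small.

Every element of $N$ is the sum of a pull-back from $\cY$ and a multiple of $K_\cX+\Theta$, so it remains $\Q$-Cartier on $\cX^+$. Discrepancies do not decrease, and they increase strictly over the exceptional loci \cite[Lemma 3.38]{KM98}. Hence every lc centre of $(\cX^+,\Theta^+)$ meets the locus where $\cX^+\cong\cX$, and this pair is dlt. In case (II), $P$ is a pull-back from $\cY$, so $(\cX^+,\Delta^+)$ is lc. This gives (b). For (c), take a multiple of $aL+K_{\cX^+}+\Theta^+$ with $a\gg0$.

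The exceptional locus of $\vp$ meets $\cX\setminus(D\cup Z)$ in a horizontal hypersurface, possibly empty, which avoids $F_c$. The complement of this hypersurface is a Stein manifold. It is open in $\cX^+$, and its complement in $\cX^+$ is analytic. By Hartogs' theorem the latter has pure codimension one, so it equals $D^+\cup Z^+$. This gives (a).

\smallskip
\emph{Termination.} A step contracting a divisor lowers the number of components of $Z$ or the second Betti number of $\cX_s$, $s\neq 0$. We may therefore assume that all steps are flips. The flipping curves lie in $Z\subset\lfloor\Theta\rfloor$. We recall the argument of special termination \cite[Chapter 7]{Kol92}, to see that it does not require $\cX$ to be projective.

The differents of $\Theta$ on the components $S$ of $Z$, and on the lc curves in $Z$, have coefficients in
$$I=\Big\{1-\tfrac1m+\tfrac j{2m}:\ m\ge1,\ j=0,1,2\Big\}.$$
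The only accumulation point of $I$ is $1$. The discrepancies of these differents do not decrease, and they increase strictly over the flipping and flipped loci. Hence, from some step on, these loci contain no lc centre, and from a later step on they meet no lc curve in $Z$. Now count the pairs $(E,a)$, where $a\in I$ and $E$ is a divisor over some $S$, of discrepancy less than $-a$, whose centre is not contained in $\lfloor\Theta_S\rfloor$. Their number is finite and non-increasing, and it drops whenever $Z^+$ contains a flipped curve. Eventually all the maps $S\dashrightarrow S^+$ are morphisms. Each further flip then lowers the Picard number of some $S$.
\end{proof}

We next compute the Euler characteristic of $\cX_s\setminus D$, for small $s\ne0$. For $q\in\cX_0$, let $e(q)$ be the Euler characteristic of the Milnor fibre of $s$ at $q$, with $D$ removed. Since $\cX\to\DD$ is proper,
\begin{equation}\label{eq:int}
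\chi(\cX_s\setminus D)=\int_{\cX_0}e\,d\chi .
\end{equation}

\begin{rk}\label{rk:cover}
Suppose that $\Delta=\Delta_1+\Delta_2$ near $q$, where $\Delta_1$ and $\Delta_2$ are $\Q$-Cartier divisors through $q$. Take a local abelian cover, \'etale in codimension one, on which $K_\cX$, $\Delta_1$ and $\Delta_2$ become Cartier. Write $\Delta_1=\{u=0\}$ and $\Delta_2=\{v=0\}$ on the cover. The curve $u=v=0$ is Gorenstein, and it is seminormal as a union of lc centres. So it is smooth or has a node, and in the second case $q$ is an lc centre. By purity, the cover is \'etale over the smooth surface $\cX_s\setminus D$.
\end{rk}

Starting from the semistable model, perform steps of type (I) as long as possible. At the end $P$ is nef on $Z$. No new lc centres appear, so $D\cap V$ is still empty.

\begin{lem}\label{lem:phase1}
On the resulting model, $\cX\setminus(D\cup Z)=X$ and $P_S^2=0$ for every component $S$ of $Z$. The surface $\cX_s$ is obtained from the chosen compactification by contracting boundary curves, and $K_{\cX_s}+D_s$ is nef on $D_s$.
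\end{lem}

\begin{proof}
A step acts on $\cX_s$ by successive contractions of curves $C$ with $(K+D_s)\cdot C<0$ and $C^2<0$. If $C\not\subset D_s$, then $C$ meets $D_s$ because the complement is Stein, and adjunction shows that $C\setminus D_s\cong\C$. Thus $\chi(\cX_s\setminus D)=\chi(F_t)-l$, where $l$ is the total number of lines removed in this way.

We have $e=1$ on $F_c$. If $q$ lies on two or three components of $\Delta$, then $e(q)=0$. Indeed, $(\cX,\Delta)$ is dlt, so by Remark~\ref{rk:cover} it has normal crossings at $q$ up to a cover, and the local fibre has an annulus or a punctured disc as a factor. If $q\in S\setminus\Delta_S$, then $e(q)\ge1$, because a smoothing of a normal surface singularity has $b_1=0$ \cite{GS}. By \eqref{eq:int} and Theorem~\ref{thm:BMY},
$$\chi(F_t)-l\ \ge\ \chi(F_c)+\sum_{S\subset Z}\chi(S\setminus\Delta_S)\ \ge\ \chi(F_c)+\frac13\sum_{S\subset Z}P_S^2 .$$
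As $\chi(F_t)=\chi(F_c)$, we get $l=0$ and $P_S^2=0$. Finally, $P$ is nef on $D_s$ because $D\cap\cX_0\subset Z$.
\end{proof}

Now perform steps of type (II) as long as possible. They change only $D\cap\cX_0$ and $Z$, since $Z\cdot R<0$, and they are crepant for $P$. Hence $P$ stays nef on $Z$ and the conclusions of Lemma~\ref{lem:phase1} persist.

\begin{lem}\label{lem:phase2}
On the final model $Z$ is empty, and the family of pairs $(\cX,D)\to\DD$ is locally analytically trivial at every point of $V$.
\end{lem}

\begin{proof}
Since no step of type (II) is left, every $z\in\cC$ with $P\cdot z=0$ satisfies $V\cdot z\le0$. Let $S$ be a component of $Z$. Applying this to the nef class $P_S$ gives $P\cdot V\cdot S=0$, as $V|_S$ is effective. If $S$ meets $V$, then $P_S$ is not numerically trivial, since otherwise an ample class on $S$ would violate the same condition.

Consider the $1$-cycle class $\Gamma=P\cdot Z=\sum_SP_S$. Using $Z\equiv-V$, we see that $\Gamma$ has intersection zero with every component of $\cX_0$. Moreover $P\cdot\Gamma=\sum_S P_S^2=0$.

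On the other hand, $F_t$ is of log general type. On the initial model we can therefore write $mP\sim H+E$ modulo vertical divisors, where $H$ is a general very ample divisor and $E$ is effective and horizontal. The transform $G$ of $H+E$ on the final model is $\Q$-Cartier. It is big on every $S$, because $|H|$ still defines a birational map of $S$. Thus
$$0=mP\cdot\Gamma=\sum_S G|_S\cdot P_S$$
forces all the $P_S$ to be numerically trivial. So no component of $Z$ meets $V$. Since $\cX_0$ is connected, $Z$ is empty.

Let $q\in D\cap V$, and apply Remark~\ref{rk:cover} to the divisors $V$ and $D$. On the cover write $D=\{v=0\}$. The map $(v,s)$ is a flat deformation of a smooth curve or of a node. In the first case the cover is a product and $e(q)=0$. In the second case the cover is given by $xy=h(v,s)$, and $h(v,0)\not\equiv0$ because $V$ is normal. Then $e(q)$ is the number of distinct small non-zero roots of $h(\cdot,s)$, divided by the degree of the cover.

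By \eqref{eq:int} these non-negative numbers add up to $\chi(F_t)-\chi(F_c)=0$. Hence $h$ is a unit times a power of $v$, and the cover is again a product. It thus carries a holomorphic lift of $\partial_s$ tangent to $D$. The average of this vector field descends to $\cX$, and its flow trivializes $(\cX,D)$ near $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\pi$ be the contraction from the chosen compactification of the level to $\cX_s$. The difference $E=(K+D)-\pi^*(K_{\cX_s}+D_s)$ is effective, with support equal to the exceptional locus, and $\pi^*(K_{\cX_s}+D_s)$ is nef on the boundary. By the negativity lemma, any two divisors $E$ with these properties dominate each other. So the set of contracted components is determined by intersection numbers. It is therefore independent of $c$ and invariant under monodromy, and $\pi$ defines a projective compactification $Y$ of the generic fibre over $\C(t)$.

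Fix an effective ample divisor $H$ on $Y$ whose support is the whole boundary \cite{Goo}. Its closure $\mathcal H$ in $\cX$ is $\Q$-Cartier. By Lemma~\ref{lem:phase2} it has positive degree on each component of $D\cap V$. Every other curve in $V$ meets $D$, so $\mathcal H$ is ample on $V$. Replacing $H$ by a multiple, we may assume that $\mathcal H$ is very ample on the fibres and that its sections form a vector bundle on $\DD$ commuting with base change.

Choose polynomials $h_0,\dots,h_r$ forming a basis of $H^0(Y,H)$ over $\C(t)$. If their restrictions to $F_c$ are linearly dependent, replace one of them by a linear combination divided by $f-c$. This lowers the order at $s=0$ of their determinant in the vector bundle. After finitely many replacements they form a frame, and $(h_0:\dots:h_r)$ embeds $\cX$ in $\PP^r\times\DD$.

Let $Y_c\subset\PP^r\times\C$ be the closure of the image of $\C^3$ under $((h_0:\dots:h_r),f)$. Near $c$ it is the quotient of $\cX$ by the group of $e$-th roots of unity, which acts trivially on $V$. Averaging again, the local trivializations of $(\cX,D)$ can be made equivariant. So $Y_c$, with its boundary, is locally analytically trivial along the fibre over $c$.

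All the $Y_c$ have the same polarized generic fibre. They glue to a projective compactification of $f^{-1}(U)$ which is locally analytically trivial over $U$. Functorial log resolution commutes with smooth morphisms and does not change $f^{-1}(U)$, so it turns this compactification into a log smooth one.
\end{proof}

\section{Log smooth polynomials are weighted homogeneous}\label{secHom}

In this section the number of variables is arbitrary.

\begin{thm}\label{thm:hom}
Let $f:\C^n\to\C$ be log smooth over $\C^*$, and let $p\in F_0$ be an isolated critical point which is not log canonical. Then there is a polynomial automorphism $\sigma$ of $\C^n$ with $\sigma(0)=p$ such that $f\circ\sigma$ is weighted homogeneous with positive weights.
\end{thm}

By Remark~\ref{rk:conn} and Lemma~\ref{lem:form}, the non-zero levels are connected and of log general type. We keep the notation of Lemma~\ref{lem:form}. Let $\mu_d$ be the group of $d$-th roots of unity, acting on $X'$ by multiplication on $s$.

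\begin{lem}\label{lem:iso}
For a suitable $d$, there are a projective lc pair $(Y,B)$ with $K_Y+B$ ample and a birational map $Y\times\C^*\dashrightarrow X'$ preserving $s$. Under this map $\mu_d$ acts diagonally on $Y\times\C^*$. With $W=Y\setminus B$, the induced map
$$\psi:W\times\C^*\to\C^n,\qquad f\circ\psi=s^d,$$
is a morphism, \'etale in codimension one.
\end{lem}

\begin{proof}
Let $(\overline X,D)\to\C^*$ be the log smooth compactification. A general affine function on $\C^n$ has a pole along every divisorial valuation centred in $D$ on a given log resolution. Adding to $D$ a small multiple of its principal divisor therefore gives a klt pair with big boundary. By \cite{BCHM}, $(\overline X,D)$ has a good minimal model and a log canonical model $(\cY,\mathcal B)$ over $\C^*$. By invariance of log plurigenera \cite[Theorem 4.2]{HMX}, the fibres of $(\cY,\mathcal B)$ are the log canonical models of the fibres, and they form a stable family.

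As $\C^*$ is not of log general type, Theorem~\ref{thm:WW} shows that the general fibres are isomorphic to a fixed pair $(Y,B)$. The scheme of isomorphisms between two stable families is finite and unramified over the base \cite[Chapter 8]{Kol23}. So the family becomes the product $(Y,B)\times\C^*$ after a connected finite \'etale cover of $\C^*$, that is, after putting $t=s^d$. We may enlarge $d$ so that Lemma~\ref{lem:form} applies. The group ${\rm Aut}(Y,B)$ is finite, so $\mu_d$ acts diagonally.

The map $\overline X\dashrightarrow\cY$ extracts no divisor, and $\mathcal B$ is the transform of $D$. Hence, outside codimension two, its inverse is an open embedding of $\cY\setminus\mathcal B$ into $f^{-1}(\C^*)$. It is a morphism because the source is normal and the target is affine.
\end{proof}

The vector field $\frac sd\partial_s$ on $Y\times\C^*$ is $\mu_d$-invariant. It descends to a rational vector field $\xi$ on $\C^n$ with $\xi f=f$. Let $v$ be the order of vanishing along the divisor $Y\times\{0\}$ of $Y\times\C$. The following is the key point.

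\begin{lem}\label{lem:regular}
The valuation $v$ is centred at $p$, and $\xi$ is regular at $p$. Up to a factor, $v$ restricts to the only divisorial valuation of $\C(x_1,\dots,x_n)$ that computes $\alpha$.
\end{lem}

\begin{proof}
Let $\widetilde Y$ be a resolution of $Y$, and let $\theta$ and $S$ be as in Lemma~\ref{lem:form}. The manifolds $\cX$ and $\widetilde Y\times\DD$ are bimeromorphic over $\DD$, so they have the same relative holomorphic forms of top degree. Changing $\theta$ by a multiple of $s$, we may assume that it is the pull-back of a holomorphic form on $\widetilde Y$.

The form $\theta\wedge ds/s$ has a pole along $S$. The pair $(\widetilde Y\times\DD,\widetilde Y\times\{0\})$ is plt, so the only divisorial valuation along which this form has a pole is $v$. Thus $v$ is the valuation of $S$. In particular it is centred at $p$. Any divisor computing $\alpha$ can be put on the log resolution and gives such a component $S$, which proves the last assertion.

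Decompose $\theta$ into $\mu_d$-eigenforms $\theta_j$, again pulled back from $\widetilde Y$. As relative forms,
$$\theta_j=g_j\,s^j\omega,\qquad 0\le j<d,\quad g_j\in\C(x_1,\dots,x_n).$$
Each $\theta_j$ is holomorphic on the smooth locus of $X'$. Near $p$ the level $F_0$ is reduced, and $j<d$, so $g_j$ has no polar divisor through $p$. Thus $g_j$ is regular at $p$.

The functions $\theta_j/(s^k\omega)=g_js^{j-k}$ are regular at the generic point of $S$. Their restrictions to $S$ belong to distinct characters of $\mu_d$, and their sum is $1$. Hence $g:=g_k$ restricts to $1$ on $S$, that is, $g(p)=1$.

Now regard $\theta_k$ as an absolute $(n-1)$-form $\eta$ on $X'$. It satisfies $\iota_\xi\eta=0$ and $df\wedge\eta=g\,s^k\vol$. Contracting with $\xi$ gives
$$\eta=g\,s^{k-d}\,\iota_\xi\vol .$$
Since $\eta$ is holomorphic on the smooth locus of $X'$, the field $g\xi$ has no pole near $p$ outside $F_0$. At a smooth point of $F_0$ near $p$, take coordinates $(t,y)$ with $t=f$ and $\vol=dt\wedge dy$. Then
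$$\eta=g\,s^k\,dy-d\cdot s^{k-1}\,ds\wedge\iota_{g\xi}\,dy .$$
A pole of $g\xi$ along $F_0$ would have order at least $d$ in $s$, while $k-1<d$. So $g\xi$ is regular near $p$ in codimension one, hence regular. As $g(p)\ne0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Assume $p=0$, and identify functions with their pull-backs by $\psi$. Each coordinate is a finite sum
$$x_i=\sum_j x_{ij},\qquad x_{ij}\in\cO(W)\,s^j .$$
Only indices $j>0$ occur, because $v(x_i)>0$. The $x_{ij}$ are eigenvectors of $\xi$ with distinct eigenvalues, so they are linear combinations of $x_i,\xi x_i,\xi^2x_i,\dots$ By Lemma~\ref{lem:regular} they lie in the local ring $\cO_{\C^n,p}$. They vanish at $p$, since $v(x_{ij})>0$.

Let $R$ be the algebra generated by the $x_{ij}$, graded by the degree in $s$. Then $R_0=\C$, and
$$\C[x_1,\dots,x_n]\subset R\subset\cO_{\C^n,p}.$$
The localization of $R$ at its irrelevant ideal is therefore $\cO_{\C^n,p}$, which is regular. So $R$ is a polynomial ring in $n$ homogeneous variables of positive degrees. In these variables $f=s^d$ is homogeneous. The first inclusion defines a birational morphism
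$$\sigma:\C^n={\rm Spec}\,R\to\C^n,$$
which is a local isomorphism at the origin. It remains to see that $\sigma$ is an automorphism.

We have $\psi=\sigma\circ\psi_R$, where $\psi_R:W\times\C^*\to{\rm Spec}\,R$ is dominant and $\C^*$-equivariant. The locus $\Omega$ over which $\psi_R$ is a finite \'etale cover is dense, open and invariant. Let $\Gamma$ be a component of the zero set of the Jacobian of $\sigma$. Since $\sigma$ is birational, it contracts $\Gamma$. If $\Gamma$ met $\Omega$, then $\psi$ would contract a divisor, contrary to Lemma~\ref{lem:iso}. So $\Gamma$ is a component of the complement of $\Omega$, and it is invariant. The weights being positive, $\Gamma$ contains the origin. This is impossible, as the Jacobian does not vanish there.

Hence $\sigma$ is \'etale and birational, so it is an open embedding. The complement of its image is a hypersurface or is empty. An equation of such a hypersurface would be a non-constant unit of $R$, so $\sigma$ is an automorphism.
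\end{proof}

\section{Proof of the main theorem and applications}\label{secMain}

\begin{proof}[Proof of the main theorem]
Assume (i). The $\C^*$-action trivializes $f$ locally over $\C^*$ and contracts $F_0$ to $p$. The critical locus is invariant and has $p$ as an isolated point, so it reduces to $p$. This gives (ii) and (iii).

Assume (ii) or (iii). By Proposition~\ref{prop:top} and Theorem~\ref{thm:comp}, the polynomial $f$ is log smooth over $\C^*$. Theorem~\ref{thm:hom} gives (i).
\end{proof}

The first application is immediate.

\begin{cor}
If a polynomial in three variables has an isolated critical point which is neither log canonical nor quasihomogeneous, then it has at least two bifurcation values.
\end{cor}

In the next two statements, $g:\C^3\to\C$ is weighted homogeneous of degree $d$, with positive weights $w_1,w_2,w_3$ and an isolated critical point. We assume $d>w_1+w_2+w_3$. Its log canonical threshold is then $(w_1+w_2+w_3)/d<1$, and it is computed by the valuation given by the weights.

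\begin{cor}\label{cor:top}
Let $f$ be a polynomial with $f=\phi\circ g\circ h$, where $\phi$ and $h$ are homeomorphisms of $\C$ and $\C^3$. Then $f-\phi(0)$ is weighted homogeneous up to a polynomial automorphism.
\end{cor}

\begin{proof}
The only bifurcation value of $f$ is $\phi(0)$. By \cite{AC}, its only critical point is $h^{-1}(0)$. The two surface singularities have isomorphic local fundamental groups. By \cite{Neu}, this group determines the minimal good resolution graph, except among cyclic quotient and cusp singularities, which are lc. Log canonicity depends only on the graph, so the main theorem applies.
\end{proof}

\begin{cor}
Let $f:\C^3\to\C$ be a polynomial with finitely many critical points such that the surfaces $f^{-1}(0)$ and $g^{-1}(0)$ are isomorphic. Then $f\circ\sigma=g$ for a polynomial automorphism $\sigma$.
\end{cor}

\begin{proof}
By the main theorem we may assume that $f$ is weighted homogeneous. The isomorphism of the two singular germs extends to an automorphism of the germ $(\C^3,0)$ taking $f$ to a unit times $g$. By the uniqueness in Lemma~\ref{lem:regular}, it exchanges the two weight valuations up to a factor. On the associated graded rings it induces a polynomial automorphism taking $f$ to a non-zero constant multiple of $g$. The $\C^*$-action absorbs the constant.
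\end{proof}

\begin{rk}
In the coordinates given by (i), the levels near a value $c\ne0$ are the images of $F_c$ under the linear maps $x\mapsto(t/c)^{1/d}\cdot x$, where the dot denotes the weighted action. So topological triviality improves to a holomorphic trivialization which is uniformly bi-Lipschitz on the levels. By \cite{FGS,CGM}, no trivialization is bi-Lipschitz on a whole tube $T_c$.
\end{rk}

\section{Du Val singularities}\label{secDuVal}

The hypothesis that $p$ is not log canonical cannot be dropped, even if weights of any sign are allowed.

\begin{prop}\label{prop:example}
The polynomial
$$f=x(x-1)y+(1-x)z^2+xz^3$$
has exactly two critical points, of types $A_1$ and $A_2$, both on $F_0$. The surface $F_0$ is contractible, and $f$ is log smooth over $\C^*$. Nevertheless, $f$ is not weighted homogeneous in any polynomial coordinates, for any non-zero system of integer weights.
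\end{prop}

\begin{proof}
The critical points are $(0,0,0)$, of type $A_1$, and $(1,0,0)$, of type $A_2$.

All fibres of $x:F_0\to\C$ are lines, so $\chi(F_0)=1$. Since $F_0$ is normal, its fundamental group is generated by loops in the part where $x\ne0,1$. These can be deformed into the line $y=z=0$. Thus $F_0$ is simply connected. Being affine, it has the homotopy type of a $2$-dimensional complex, so it is contractible.

For $t\ne0$, the level $F_t$ is obtained from the $(x,z)$-plane by blowing up the five distinct points
$$\{x=0,\ z^2=t\}\cup\{x=1,\ z^3=t\}$$
and removing the strict transforms of the lines $x=0$ and $x=1$. Hence $f$ is log smooth over $\C^*$, and $\chi(F_t)=4$.

Suppose that $f$ is homogeneous of degree $d$ for a non-trivial linear $\C^*$-action in some coordinates. Both critical points are fixed, and the action has the same weights $w_1,w_2,w_3$ at both. At the $A_1$ point the Hessian is non-degenerate, so $w_1+w_2+w_3=3d/2$. At the $A_2$ point the kernel of the Hessian is a line of weight $d/3$, and the other two weights add up to $d$. So $w_1+w_2+w_3=4d/3$.

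It follows that $d=0$ and that the weights are $(a,-a,0)$ with $a\ne0$. The fixed locus is a line through both critical points. The restriction of $f$ to this line has a double zero at the first point and a zero of order at least three at the second. The level $F_t$ is invariant and contains at least five fixed points. Therefore $\chi(F_t)\ge5$, a contradiction.
\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[AM]{AM} S. S. Abhyankar, T. T. Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem[AC]{AC} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973), 113--118.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Bod]{Bod} A. Bodin, \emph{Classification of polynomials from $\C^2$ to $\C$ with one critical value}, Math. Z. 242 (2002), 303--322.

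\bibitem[CGM]{CGM} A. Costa, V. Grandjean, M. Michalska, \emph{Lipschitz trivial values of polynomial mappings}, arXiv preprint, 2022.

\bibitem[FGS]{FGS} A. Fernandes, V. Grandjean, H. Soares, \emph{A note on the local Lipschitz triviality of values of complex polynomial functions}, Math. Z. 296 (2020).

\bibitem[Fuj14]{Fuj14} O. Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. 1 (2014), 194--228.

\bibitem[Fuj22]{Fuj22} O. Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[Goo]{Goo} J. E. Goodman, \emph{Affine open subsets of algebraic varieties and ample divisors}, Ann. of Math. 89 (1969), 160--183.

\bibitem[GS]{GS} G.-M. Greuel, J. Steenbrink, \emph{On the topology of smoothable singularities}, Proc. Sympos. Pure Math. 40, Part 1 (1983), 535--545.

\bibitem[GM]{GM} R. V. Gurjar, M. Miyanishi, \emph{On contractible curves in the complex affine plane}, Tohoku Math. J. 48 (1996), 459--469.

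\bibitem[HMX]{HMX} C. Hacon, J. McKernan, C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. 20 (2018), 865--901.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992), 533--703.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

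\bibitem[Lau]{Lau} H. Laufer, \emph{Weak simultaneous resolution for deformations of Gorenstein surface singularities}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 1--29.

\bibitem[LZ]{LZ} V. Ya. Lin, M. G. Zaidenberg, \emph{An irreducible simply connected algebraic curve in $\C^2$ is equivalent to a quasihomogeneous curve}, Dokl. Akad. Nauk SSSR 271 (1983), 1048--1052.

\bibitem[Neu]{Neu} W. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

\bibitem[OAI]{OAI} OpenAI, \emph{Topological triviality of $\mu$-constant families of surface singularities}, preprint, 2026, github.com/openai/math.

\bibitem[Open]{Open} R. V. Gurjar, S. Kaliman, N. Mohan Kumar, M. Miyanishi, P. Russell, F. Sakai, D. Wright, M. Zaidenberg, \emph{Open problems on open algebraic varieties}, arXiv:alg-geom/9506006.

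\bibitem[Pal]{Pal} K. Palka, \emph{Classification of singular $\Q$-homology planes. I. Structure and singularities}, Israel J. Math. 195 (2013), 37--69.

\bibitem[Ste]{Ste} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976), 229--257.

\bibitem[Suz]{Suz} M. Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\C^2$}, J. Math. Soc. Japan 26 (1974), 241--257.

\bibitem[Tho]{Tho} R. Thom, \emph{Ensembles et morphismes stratifi\'es}, Bull. Amer. Math. Soc. 75 (1969), 240--284.

\bibitem[WW]{WW} C. Wei, L. Wu, \emph{Hyperbolicity for log smooth families with maximal variation}, arXiv:1811.07466.

\end{thebibliography}

\end{document}
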